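\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\DM}{{\rm DM}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\iHom}{{\mathcal H}om}
\newcommand{\Sm}{{\mathcal S}m_G}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uG}{\underline{\mathbb G}_m}
\newcommand{\uL}{\underline{\Lambda}}

\title{Mixed motives of abelian type as semi-linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} Let $F$ be a universal domain over a field $k$ of
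characteristic zero. Voevodsky's triangulated category of rational mixed
motives of abelian type over $k$ is shown to be a full subcategory of the
derived category of smooth graded semi-linear representations of
${\rm Aut}(F/k)$ over the exterior algebra of $F^{\times}$. It is also
described, as a tensor category, by explicit generators and relations among
such representations. \end{abstract}
\maketitle

Fix a field $k$ of characteristic zero and an algebraically closed extension
$F$ of $k$ of countably infinite transcendence degree. Throughout, $L$ stands
for a subfield of $F$ finitely generated over $k$. Put $G={\rm Aut}(F/k)$ and
$G_L={\rm Aut}(F/L)$. A representation of $G$ is {\sl smooth} if every vector
is fixed by some $G_L$. The smooth representations over $\Q$ form a category
$\Sm$.

Let $\Lambda=\bigoplus_{q\ge 0}\bigwedge^q(F^{\times}\otimes\Q)$. Denote by
$\cK$ the abelian category of ${\mathbb Z}$-graded $\Lambda$-modules
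$W=\bigoplus_qW_q$ with a smooth action of $G$ that preserves the grading and
is semi-linear: $g(aw)=ga\cdot gw$ for $a\in\Lambda$. We call $q$ the
{\sl weight} and set $W\langle j\rangle_q=W_{q+j}$.

Let $\DM(k)$ be Voevodsky's big category of motives with rational
coefficients. Evaluating all Tate twists of a motive at $F$ gives a functor
(\S\ref{functor})
$$\Phi:\DM(k)\longrightarrow D(\cK),\qquad H^i(\Phi N)_q=H^{i+q}(F,N(q)).$$
For instance, $H^0(\Phi\Q)$ is the rational Milnor ring of $F$, and
$H^0(\Phi M(X))_0=CH_0(X_F)_{\Q}$ for smooth projective $X$.

The motives {\sl of abelian type} form the localizing subcategory
$\DM^{\rm ab}(k)$ generated by the Tate twists of the motives of abelian
varieties over $k$. It contains the mixed Tate motives and, if $k$ is
algebraically closed, the $1$-motives and the motives of all products of
curves. We prove the following.
\begin{itemize}
\item For every $M\in\DM^{\rm ab}(k)$ and every $N\in\DM(k)$ the map
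$$\Hom_{\DM(k)}(M,N)\longrightarrow\Hom_{D(\cK)}(\Phi M,\Phi N)$$
is bijective. In particular, $\DM^{\rm ab}(k)$ is a full subcategory of
$D(\cK)$ (Theorem \ref{main}).
\item Let $\cL$ be the quotient of $D(\cK)$ by the localizing tensor ideal
generated by the cones of the morphisms
\begin{equation}\label{relations}
\Lambda\otimes C_{\bullet}(F^{\times},\Q)\to\Lambda\otimes K(F)_{\Q},\qquad
\Lambda\otimes S^{2g}(A(F)_{\Q})\to\Lambda\langle g\rangle[g].
\end{equation}
The first maps the standard complex of the group ${\rm GL}_1(F)$ to
$K$-theory. The second is given by a polarization of an arbitrary abelian
$k$-variety $A$ of dimension $g$. Then $\DM^{\rm ab}(k)$ is equivalent, as a
tensor category, to the localizing subcategory of $\cL$ generated by the
representations $\Lambda\langle j\rangle\otimes A_1(F)_{\Q}\otimes\dots\otimes
A_n(F)_{\Q}$ (Theorem \ref{presentation}). This describes all higher Chow
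groups of abelian varieties without reference to algebraic cycles (Corollary
\ref{chow}).
\item If $V$ is a connected commutative algebraic group or a motivic complex
$\Q(q)$, then $\Lambda$ is not needed: the ${\rm Ext}$-groups from $V$ to any
complex of \'etale sheaves $N$ of $\Q$-vector spaces coincide with those from
$V(F)$ to $N(F)$ in $\Sm$ (Theorem \ref{groups} and Corollary \ref{in-B}).
\end{itemize}

These results are unconditional. Whether the first of them holds for an
arbitrary motive $M$ is left open.

\subsection{Some motivation} Rovinsky \cite{repr} embedded the pure motives
modulo numerical equivalence into the graded admissible representations of
$G$. He also computed some ${\rm Ext}$-groups of the representations
$A(F)/A(k)$, and found that they match those expected for mixed motives. The
problem of describing mixed motives in a similar way is raised in
\cite[\S2.2]{intro}. Jannsen and Rovinsky, in the introduction to \cite{jr},
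ask for a comparison of further ${\rm Ext}$-groups with the motivic ones, and
for a category related to mixed motives which contains $F^{\times}$. The
theorems above answer these questions for motives of abelian type, in all
degrees, in Voevodsky's triangulated setting.

The idea of passing from linear to semi-linear representations is taken from
\cite{adm}, where the coefficient ring is $F$. Over $\overline{\Q}$ the
irreducible admissible objects found there are the direct summands of the
tensor powers of $\Omega^1_{F/k}$. We use the coefficient ring $\Lambda$,
which maps to $\Omega^{\bullet}_{F/k}$ by $d\log$. It has the effect of
inverting the Tate motive, and this makes duality available.

By the work of Rost \cite{rost} and D\'eglise \cite{deg}, the heart of the
homotopy $t$-structure on $\DM(k)$ consists of functors on function fields
with residue maps. An object of $\cK$ has no residue maps, so $\Phi$ discards
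a substantial part of the structure. Moreover, $\Phi$ is not a tensor functor.
Its value on the product of two abelian varieties involves Somekawa's
$K$-groups (cf. \cite{ky}) and higher groups about which little is known.

The proof does not compute these groups. We first treat the plain tensor
products $A_1(F)_{\Q}\otimes\dots\otimes A_n(F)_{\Q}$, using generic
cochains. In low degrees this is the classical method of rational factor
systems, which rests on Weil's theorem on birational group laws, cf.
\cite[Ch. VII]{serre}. Then we show that $A(F)_{\Q}$ becomes dualizable in
$\cL$, which forces the plain and the motivic tensor products to agree there.
The second step uses the invertibility of the top symmetric power of the
$1$-motive of $A$. Iwanari \cite{iwa} used the same fact for a different
description of motives of abelian type, by derived quotient stacks.

\subsection{Notation} \label{notation} Derived categories are unbounded and
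are regarded as stable $\infty$-categories \cite{lurie}. A subcategory is
{\sl localizing} if it is full, triangulated and closed under direct sums; it
is then closed under colimits and direct summands. We write $S^n$ for the
symmetric power, considered as a direct summand of the tensor power, and
$\iHom$ for the inner Hom.

A {\sl sheaf} is an \'etale sheaf of $\Q$-vector spaces on the smooth
$k$-schemes of finite type. The derived category of sheaves is $\cD$. The
cohomology of a sheaf on $U$ vanishes above $\dim U$. Hence the representable
sheaves $\Q[U]$ are compact generators of $\cD$, and
$N=\lim_n\tau^{\ge -n}N$ for all $N\in\cD$. For a commutative algebraic group
$A$ we write $\uA$ for the sheaf $A\otimes\Q$.

The value of a sheaf $V$ on a subfield of $F$ is the colimit of its values on
the smooth finitely generated $k$-subalgebras of that subfield. The stalk
functor $\omega:V\mapsto V(F)$ takes values in $\Sm$. It is exact and commutes
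with direct sums and tensor products.

We use the following known facts on motives.
\begin{enumerate}
\item[(M1)] There is a tensor functor $\Sigma^{\infty}:\cD\to\DM(k)$ with a
right adjoint $\Omega^{\infty}$. It is the composition of the
${\mathbb A}^1$-localization $\cD\to\DM^{\rm eff}(k)$ with a fully faithful
functor (\cite[Th\'eor\`eme B.1]{ayoub} and \cite{cancel}). The Tate twists of
the objects $M(U)=\Sigma^{\infty}\Q[U]$ are compact generators of $\DM(k)$.
The object $T:=\Sigma^{\infty}\uG=\Q(1)[1]$ is invertible, and the
transposition acts on $T\otimes T$ by $-1$.
\item[(M2)] The base change tensor functors $(-)_L$ from $k$ to $L$ commute
with $\Sigma^{\infty}$ and, by continuity, with $\Omega^{\infty}$
\cite[\S4.3]{cd}.
\item[(M3)] Let $A$ be an abelian variety of dimension $g$ and
$M_1(A)=\Sigma^{\infty}\uA$. Then $M(A)\cong\bigoplus_{n=0}^{2g}S^nM_1(A)$ and
$S^{2g}M_1(A)\cong\Q(g)[2g]$ (\cite{kun}, \cite{aeh}). In particular, the
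$S^nM_1(A)$ are dualizable.
\item[(M4)] Let $K_{\Q}\in\cD$ be rational algebraic $K$-theory. The Chern
character is an isomorphism
$K_{\Q}\to\bigoplus_{q\ge 0}\Omega^{\infty}\Q(q)[2q]$, and it sends the class
of a line bundle to $\exp(c_1)$ (\cite{riou}, \cite{cd}). The complex
$\Omega^{\infty}\Q(q)$ is zero for $q<0$, and has no cohomology sheaves above
degree $q$.
\end{enumerate}

\subsection{Structure of the paper} In \S\ref{acyclicity} we show that the
stalks of sheaves are acyclic for all the groups $G_L$. In \S\ref{alg-groups}
we compare ${\rm Ext}$-groups of sheaves and of representations when the first
argument is built from algebraic groups. In \S\ref{functor} we construct
$\Phi$ and the morphisms (\ref{relations}). The duality argument and the
proofs of the main theorems are in \S\ref{duality}.

\section{Acyclicity of the stalks} \label{acyclicity}
The group $G$ acts transitively on the $k$-embeddings of $L$ into $F$, so the
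set of such embeddings is $G/G_L$. For $W\in D(\Sm)$ put
$H^i(G_L,W)=\Hom(\Q[G/G_L],W[i])$. This is also the smooth cohomology of the
restriction of $W$ to $G_L$. Taking a homotopically injective representative
of $W$, one sees that
\begin{equation}\label{colim} H^i(W)=\varinjlim_LH^i(G_L,W).\end{equation}

The method of the next lemma, and the vanishing statement for $G$ itself, are
due to Jannsen and Rovinsky \cite[\S3]{jr}.

\begin{lemma}\label{acyclic} For any sheaf $V$ and any $L$ one has
$H^0(G_L,V(F))=V(L)$ and $H^i(G_L,V(F))=0$ for $i>0$. \end{lemma}
{\it Proof.} Let $x_0,x_1,\dots\in F$ be algebraically independent over $L$,
and put $L_p=L(x_0,\dots,x_p)$. Consider the complex
\begin{equation}\label{cech} 0\to V(L)\to V(L_0)\to V(L_1)\to\dots,
\end{equation} whose differential $d$ is the alternating sum of the maps given
by omitting a coordinate. It is exact. Indeed, a cocycle $c\in V(L_p)$ is
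defined on a dense open subset of ${\mathbb A}^{p+1}_L$, and the equation
$dc=0$ holds on a dense open subset $U\subseteq{\mathbb A}^{p+2}_L$. Choose
$a\in L$ such that the hyperplane $x_0=a$ meets $U$. Restricting the equation
to this hyperplane gives $c=d(c|_{x_0=a})$. The same restriction shows that
$V(L)\to V(L_0)$ is injective.

By this and by Galois descent, all the maps $V(L)\to V(F)$ are injective. Let
$v\in V(F)$ be fixed by $G_L$. It is defined over a finite Galois extension of
a purely transcendental extension $L(y_1,\dots,y_n)$, and therefore over
$L(y_1,\dots,y_n)$ itself. It does not change when $y_n$ is replaced by a new
independent variable, so by (\ref{cech}) it is defined over
$L(y_1,\dots,y_{n-1})$. Repeating this, we get $v\in V(L)$.

The spaces spanned by the $(p+1)$-tuples in $F$ algebraically independent over
$L$ form a resolution of the trivial $G_L$-module $\Q$: a cycle is the
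boundary of the cone over it whose vertex is independent of all its entries.
This gives a spectral sequence
$$E_1^{p,j}=H^j(G_{L_p},V(F))\Longrightarrow H^{p+j}(G_L,V(F)).$$
Let $i>0$, and suppose that the cohomology vanishes in degrees $0<j<i$ for all
fields. The row $j=0$ is exact in positive degrees by (\ref{cech}). Hence
$H^i(G_L,V(F))$ injects into $H^i(G_{L_0},V(F))$. Restriction to a subgroup of
finite index is injective as well. So $H^i(G_L,V(F))$ injects into the colimit
(\ref{colim}), which is zero. \qed

\begin{corollary}\label{complete} For any $N\in\cD$ the morphism
$N(F)\to\lim_n\tau^{\ge -n}N(F)$ is an isomorphism in $D(\Sm)$.
\end{corollary}
{\it Proof.} By Lemma \ref{acyclic} and the hypercohomology spectral sequence,
$H^i(G_L,\tau^{\ge -n}N(F))={\mathcal H}^i(N)(L)$ for $n\ge -i$. So these
towers stabilize. If $W$ is the limit, then $W\to\tau^{\ge -n}N(F)$ is
bijective on $H^i(G_L,-)$ for all $L$ and all $n\ge -i$. By (\ref{colim}) it
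is bijective on $H^i$. \qed

\section{Algebraic groups} \label{alg-groups}
Let $\Gamma$ be a connected algebraic group over $k$, acting on $\Gamma^{p+1}$
by diagonal left translations. Denote by $\Q[B\Gamma]$ the complex of sheaves
with the term $\Q[\Gamma\backslash\Gamma^{p+1}]\cong\Q[\Gamma^p]$ in
homological degree $p$, and with the alternating sum of omissions as the
differential. Its stalk at a strictly henselian local ring $R$ is the standard
complex computing $H_{\ast}(\Gamma(R),\Q)$.

Let $\cB\subset\cD$ be the localizing subcategory generated by all the
$\Q[B\Gamma]$. It contains $\Q$. It is closed under tensor products, since
$\Q[B\Gamma]\otimes\Q[B\Gamma']\cong\Q[B(\Gamma\times\Gamma')]$. Base change
sends it into the corresponding category over $L$.

Call a collection of $\Gamma$-invariant dense open subsets
$U_p\subseteq\Gamma^{p+1}$, $0\le p\le m$, an {\sl $m$-system} if
\begin{enumerate}
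\item[(i)] omitting any coordinate maps $U_p$ into $U_{p-1}$;
\item[(ii)] for $p<m$ and any geometric point $x$ of $U_p$, one has
$(\gamma,x)\in U_{p+1}$ for all $\gamma$ in a dense open subset of $\Gamma$.
\end{enumerate}

\begin{lemma}\label{systems} For any invariant dense open subsets
$U'_p\subseteq\Gamma^{p+1}$, $0\le p\le m$, there is an $m$-system with
$U_p\subseteq U'_p$. \end{lemma}
{\it Proof.} Let $d_0$ be the projection omitting the first coordinate. Put
$U''_m=U'_m$ and, going downwards, $U''_p=U'_p\cap d_0(U''_{p+1})$. These sets
are invariant, open and dense; in particular, $U''_0=\Gamma$. Let $U_p$
consist of those $x\in\Gamma^{p+1}$ all of whose subsequences of length $j+1$
lie in $U''_j$, for every $0\le j\le p$. This set is invariant, open and
dense, and (i) is clear.

Let $x\in U_p$ with $p<m$, and let $y$ be a subsequence of $x$ of length
$j+1$. Then $y\in d_0(U''_{j+1})$, so $(\gamma,y)\in U''_{j+1}$ for $\gamma$
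in a non-empty open subset of $\Gamma$. As $\Gamma$ is geometrically
irreducible, these finitely many subsets have a dense intersection. This gives
(ii). \qed

\begin{lemma}\label{generic} For an injective sheaf $N$, the restriction map
$N(\Gamma^{\bullet})\to N(k(\Gamma^{\bullet}))$ from the complex
$\Hom(\Q[B\Gamma],N)$ to the complex of generic cochains is a
quasi-isomorphism. \end{lemma}
{\it Proof.} Take an $m$-system and a strictly henselian local ring $R$ of a
smooth $k$-scheme. Reduction to the residue field is surjective on the points
of $\Gamma$. So, by (ii), for finitely many $x\in U_p(R)$ with $p<m$ there is
one $\gamma\in\Gamma(R)$ such that all $(\gamma,x)$ lie in $U_{p+1}(R)$.
Taking cones with such vertices, we see that $\Q[U_{\bullet}(R)]\to\Q$ is
exact in degrees $<m$.

The group $\Gamma(R)$ acts freely on $U_p(R)$, with quotient
$(\Gamma\backslash U_p)(R)$. Thus $\Q[U_{\bullet}(R)]$ is the beginning of a
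free resolution of $\Q$ over $\Gamma(R)$. It follows that
$\Q[\Gamma\backslash U_{\bullet}]\to\Q[B\Gamma]$ is an isomorphism on homology
sheaves in degrees $<m$.

Since $N$ is injective,
$N(\Gamma^{\bullet})\to N(\Gamma\backslash U_{\bullet})$ is an isomorphism on
cohomology in degrees $<m$. By Lemma \ref{systems}, the $m$-systems form a
filtered family, and the colimit of the $N(\Gamma\backslash U_p)$ is
$N(k(\Gamma^p))$. As $m$ is arbitrary, the lemma follows. \qed

\begin{theorem}\label{groups} For any $V\in\cB$ and any $N\in\cD$ the map
$$\Hom_{\cD}(V,N)\longrightarrow\Hom_{D(\Sm)}(V(F),N(F))$$ is bijective.
\end{theorem}
{\it Proof.} The objects $V$ for which this holds for all $N$ form a
localizing subcategory. So it suffices to compare the complexes $R\Hom$ for
$V=\Q[B\Gamma]$. Both of them commute with the limit
$N=\lim_n\tau^{\ge -n}N$, the second by Corollary \ref{complete}. Hence we may
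assume that $N$ is a bounded below complex of injective sheaves. Since $V$
lies in cohomological degrees $\le 0$, both functors send complexes in degrees
$\ge n$ to complexes in degrees $\ge n$. Filtering $N$ by its terms, we reduce
to the case of a single injective sheaf $N$. The first complex is then
$N(\Gamma^{\bullet})$.

Consider the tuples in $\Gamma(F)^{p+1}$ that lie over the generic point of
$\Gamma\backslash\Gamma^{p+1}$. They span a free resolution of $\Q$ over
$\Gamma(F)$: to fill a cycle, take the cone whose vertex is generic over the
field generated by its entries. Therefore the subcomplex of $V(F)$ spanned by
the generic points of the $\Gamma^p$ is quasi-isomorphic to $V(F)$. Its terms
are the representations $\Q[G/G_{k(\Gamma^p)}]$. By Lemma \ref{acyclic}, the
second complex is $N(k(\Gamma^{\bullet}))$, and the comparison map is the
restriction. It remains to apply Lemma \ref{generic}. \qed

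\vspace{4mm}

Next we show that $\cB$ contains the objects we need.

\begin{lemma}\label{telescope} Let $E$ be a presheaf of connected spectra on
smooth $k$-schemes, let $E_{\Q}\in\cD$ be its rationalization, and let
$C\in\cD$ be the complex of rational chains on its infinite loop space. Then
$E_{\Q}$ is the colimit of a sequence $C\to C\to\cdots$. \end{lemma}
{\it Proof.} On each stalk, the homology of $C$ is the free graded-commutative
algebra on $\pi_{\ast}(E)\otimes\Q$. Let $t$ be the endomorphism of $C$
induced by multiplication by $2$ on $E$. It acts on the $n$-th symmetric power
by $2^n$. The canonical morphism $e:C\to E_{\Q}$ satisfies $et=2e$, and on
homology it is the projection to the first power.

For $n=0,2,3,\dots$ put $t_n=(t-2^n)/(2-2^n)$. Then $et_n=e$, and $t_n$ kills
the $n$-th power and is the identity on the first. So $e$ induces an
isomorphism from the colimit of $t_0,t_2,t_3,\dots$ to $E_{\Q}$. \qed

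\begin{corollary}\label{in-B} The category $\cB$ contains $\uA$ for every
connected commutative algebraic group $A$, and it contains
$\Omega^{\infty}\Q(q)$ for every $q$. \end{corollary}
{\it Proof.} For the Eilenberg--MacLane presheaf $E=A[1]$ one has $C=\Q[BA]$,
so $\uA\in\cB$. Next let $E$ be the connected cover of $K$-theory. By
Quillen's plus construction, $C$ is the colimit of the $\Q[B{\rm GL}_n]$, so
$E_{\Q}\in\cB$. By (M4), $E_{\Q}=\bigoplus_{q\ge 1}\Omega^{\infty}\Q(q)[2q]$.
Finally, $\Omega^{\infty}\Q(0)=\Q$. \qed

\vspace{4mm}

{\sc Remark.} The sheaf $N$ in Theorem \ref{groups} need not be homotopy
invariant. For example, the theorem applies to the tensor powers of
$\Omega^1_{/k}$, whose stalks are admissible semi-linear representations in
the sense of \cite{adm}.

\section{The functor $\Phi$} \label{functor}
We consider graded objects of $\cD$, $D(\Sm)$ and $\DM(k)$, with the Koszul
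sign rule for the weights. Let $\uL$ be the free commutative algebra on $\uG$
placed in weight $1$. Thus $\uL_q=\bigwedge^q\uG$ and $\uL(F)=\Lambda$.

Denote by $\cS$ the category of $\uL$-modules in the graded objects of $\cD$.
The category of $\Lambda$-modules in the graded objects of $D(\Sm)$ is
$D(\cK)$. Taking stalks gives a colimit preserving tensor functor
$\omega:\cS\to D(\cK)$. For $V\in\cD$ we write $\uL\otimes V$ for the free
module on $V$ placed in weight $0$.

By (M1), $\Sigma^{\infty}\uL$ has the component $T^q$ in each weight $q\ge 0$.
Inverting the multiplication by the component of weight $1$, we get a
commutative algebra with the component $T^q$ in each weight
$q\in{\mathbb Z}$. Taking the component of weight $0$ is a tensor equivalence
from the modules over the latter algebra to $\DM(k)$. So extension of scalars
gives a colimit preserving tensor functor $\lambda:\cS\to\DM(k)$. This functor
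and its right adjoint $\rho$ are given by
$$\lambda V=\varinjlim_qT^{-q}\otimes\Sigma^{\infty}V_q,\qquad
(\rho N)_q=\Omega^{\infty}(T^q\otimes N).$$
In particular, $\lambda(\uL\langle j\rangle\otimes V)=T^j\otimes
\Sigma^{\infty}V$. (This is the model of $\DM(k)$ by commutative spectra, cf.
\cite{comm}.) We define
$$\Phi=\omega\rho:\DM(k)\longrightarrow D(\cK).$$

\begin{lemma}\label{rho} The functor $\rho$ is fully faithful and commutes
with direct sums. One has $\iHom(V,\rho N)=\rho\,\iHom(\lambda V,N)$ for all
$V\in\cS$ and $N\in\DM(k)$. \end{lemma}
{\it Proof.} The motive $\lambda\rho N$ is the colimit of the objects
$T^{-q}\otimes\Sigma^{\infty}\Omega^{\infty}(T^q\otimes N)$. Let
$M=T^{-j}\otimes M(U)[i]$ be a compact generator. For $q\ge j$ the motive
$T^q\otimes M$ is effective. By (M1), the morphism from the $q$-th object to
$N$ is then bijective on $\Hom(M,-)$. So the counit $\lambda\rho N\to N$ is an
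isomorphism.

The functor $\Omega^{\infty}$ commutes with direct sums because the $M(U)$ are
compact, and hence so does $\rho$. The last formula follows by adjunction,
since $\lambda$ is a tensor functor. \qed

\vspace{4mm}

Let $\cB_{\Lambda}\subset\cS$ be the localizing subcategory generated by the
modules $\uL\langle j\rangle\otimes V$ with $V\in\cB$ and $j\in{\mathbb Z}$.

\begin{proposition}\label{compare} Let $V\in\cB_{\Lambda}$ and $N\in\DM(k)$.
\begin{enumerate}
\item[(a)] The map $\Hom(\lambda V,N)=\Hom(V,\rho N)\to\Hom(\omega V,\Phi N)$
is bijective.
\item[(b)] If $\lambda V=0$ then $\iHom(\omega V,\Phi N)=0$.
\item[(c)] If $\lambda V$ is dualizable then the canonical morphism
$\omega\,\iHom(V,\rho N)\to\iHom(\omega V,\Phi N)$ is an isomorphism.
\end{enumerate} \end{proposition}
{\it Proof.} For $V=\uL\langle j\rangle\otimes V'$ with $V'\in\cB$, assertion
(a) is Theorem \ref{groups} for the pair $V'$, $(\rho N)_{-j}$. The general
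case follows by passing to colimits.

All that has been proved applies to the extension $F/L$ as well. Denote by
$\cK_L$ the corresponding category. By (M2), base change commutes with
$\lambda$ and $\rho$, and $\omega$ turns it into restriction to $G_L$.
Restriction to an open subgroup commutes with $\iHom$, because its left
adjoint, the compact induction, satisfies the projection formula. Using (a)
over $L$, we get
\begin{align*} H^i(G_L,\iHom(\omega V,\Phi N)_q)
&=\Hom_{D(\cK_L)}(\omega V\langle -q\rangle,\Phi N[i])\\
&=\Hom_{\DM(L)}((\lambda V)_L,T^q\otimes N_L[i]).\end{align*}
Together with (\ref{colim}) this gives (b).

If $\lambda V$ is dualizable, then $N'=\iHom(\lambda V,N)$ commutes with base
change. The source of the morphism in (c) is $\Phi N'$. Applying (a) over $L$
to the module $\uL\langle -q\rangle$, we identify $H^i(G_L,(\Phi N')_q)$ with
$\Hom_{\DM(L)}(T^{-q},N'_L[i])$. By adjunction this is the group displayed
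above. Both identifications are induced by $\omega$, so they are compatible
with the morphism in (c). By (\ref{colim}), it is an isomorphism. \qed

\subsection{The relations} \label{rel}
The line bundles define a morphism $\kappa:\Q[B\Gm]\to K_{\Q}$ in $\cD$. The
first morphism in (\ref{relations}) is the stalk of $\uL\otimes\kappa$.

Let $C$ be the cone of the unit $\uL\to\rho\lambda\uL=\rho\Q$. Its component
$C_q$ is the cone of the ${\mathbb A}^1$-localization morphism
$\uL_q\to\Omega^{\infty}T^q$ if $q\ge 0$, and is zero if $q<0$.

\begin{lemma}\label{rel-1} The cone of $\kappa$ is isomorphic to
$\bigoplus_{q\ge 0}C_q[q]$. Each $C_q$ lies in $\cB$, and
$\Sigma^{\infty}C_q=0$. \end{lemma}
{\it Proof.} Let $c:\Q[B\Gm]\to\uG[1]$ be the canonical morphism. Using the
diagonal, form its powers $c^q:\Q[B\Gm]\to\uL_q[q]$. The rational homology of
an abelian group is its exterior algebra, so the $c^q$ define an isomorphism
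$\Q[B\Gm]\to\bigoplus_q\uL_q[q]$. Here, and in (M4), the direct sum is also
the product, as the connectivity of the terms tends to infinity.

The composition of $c^q$ with $\uL_q[q]\to\Omega^{\infty}\Q(q)[2q]$ is the
class $c_1^q$ of the universal line bundle. By (M4), the $q$-th component of
the Chern character of $\kappa$ is $c_1^q/q!$. Hence $\kappa$ is identified,
up to non-zero scalars, with the direct sum of the morphisms
$\uL_q[q]\to\Omega^{\infty}T^q[q]$. The remaining assertions follow from
Corollary \ref{in-B} and (M1). \qed

\vspace{4mm}

Now let $A$ be an abelian variety of dimension $g\ge 1$, and let $\xi$ be a
symmetric ample line bundle on $A$, trivialized at the origin. Denoting the
addition by $\mu$, the bundle
$\mu^{\ast}\xi\otimes p_1^{\ast}\xi^{-1}\otimes p_2^{\ast}\xi^{-1}$ is a
biextension of $(A,A)$ by $\Gm$. It defines a morphism
$b:\uA\otimes\uA\to\uG[1]$ in $\cD$ \cite[\S3.6]{sga}. Consider the
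composition
$$\theta_A:S^{2g}\uA\longrightarrow\uA^{\otimes 2g}
\stackrel{b^{\otimes g}}{\longrightarrow}(\uG[1])^{\otimes g}
\longrightarrow\uL_g[g].$$
It extends to a morphism of modules
$\uL\otimes S^{2g}\uA\to\uL\langle g\rangle[g]$, whose stalk is the second
morphism in (\ref{relations}).

\begin{lemma}\label{rel-2} The morphism $\Sigma^{\infty}\theta_A$ is an
isomorphism. \end{lemma}
{\it Proof.} By (M3), its source and its target are isomorphic to $\Q(g)[2g]$,
so it suffices to show that it is not zero. The composition of $b$ with
$\Q[A]\to\uA\otimes\uA$, $[a]\mapsto a\otimes a$, is the class of the
restriction of the biextension to the diagonal. This class is $2c_1(\xi)$.
Therefore the composition of $\theta_A$ with $\Q[A]\to S^{2g}\uA$,
$[a]\mapsto a^{\otimes 2g}$, gives the class $(2c_1(\xi))^g$ in
$\Hom(M(A),\Q(g)[2g])=CH^g(A)_{\Q}$. Its degree is positive. \qed

\section{Duality} \label{duality}
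Let $\cZ\subset D(\cK)$ be the localizing tensor ideal generated by the cones
of the morphisms (\ref{relations}), where $(A,\xi)$ runs over all pairs as in
\S\ref{rel}. Let $\pi:D(\cK)\to\cL=D(\cK)/\cZ$ be the quotient functor. It is
a colimit preserving tensor functor, and it has a fully faithful right adjoint
whose image is the right orthogonal $\cZ^{\perp}$. For $W'\in\cZ^{\perp}$ and
any $W$ one has
\begin{equation}\label{local} \Hom(W,W')=\Hom(\pi W,\pi W'),\qquad
\pi\,\iHom(W,W')=\iHom(\pi W,\pi W').\end{equation}

\begin{lemma}\label{unit} One has $\Phi N\in\cZ^{\perp}$ for every
$N\in\DM(k)$. The morphism $\Lambda\to\Phi\Q$ becomes an isomorphism in $\cL$.
\end{lemma}
{\it Proof.} The objects $W$ with $\iHom(W,\Phi N)=0$ form a localizing tensor
ideal. By Corollary \ref{in-B} and Lemmas \ref{rel-1} and \ref{rel-2}, each
generator of $\cZ$ has the form $\omega V$ with $V\in\cB_{\Lambda}$ and
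$\lambda V=0$. So it belongs to this ideal by Proposition \ref{compare} (b).
This proves the first assertion.

By Lemma \ref{rel-1}, the free modules $\Lambda\otimes C_q(F)$ lie in $\cZ$.
The module $\omega C$ is the colimit of its bar resolution, whose terms are
$\Lambda\otimes\Lambda^{\otimes n}\otimes C(F)$, with the tensor products
taken over $\Q$. Each term is a direct sum of modules
$\Lambda\langle j\rangle\otimes W\otimes C_q(F)$ with $W\in\Sm$. So
$\omega C\in\cZ$. \qed

\vspace{4mm}

The following lemma is known in various forms, cf. \cite{bra}. The point for
us is that the object $X$ is not assumed to be dualizable.

\begin{lemma}\label{pairing} Let $X$ be an object of an idempotent complete
closed symmetric monoidal $\Q$-linear category. Suppose that $S^rX$ is
invertible for some $r\ge 1$. Then, for every object $W$, the morphism
$$X\otimes\iHom(S^rX,W)\longrightarrow\iHom(S^{r-1}X,W)$$ induced by the
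multiplication $S^{r-1}X\otimes X\to S^rX$ is an isomorphism. \end{lemma}
{\it Proof.} Put $D=S^rX$ and $Y=S^{r-1}X$. Let $e:Y\otimes X\to D$ be the
projection and $i:D\to X\otimes Y$ the inclusion. Consider the compositions
$$D\otimes X\stackrel{i\otimes 1}{\longrightarrow}X\otimes Y\otimes X
\stackrel{1\otimes e}{\longrightarrow}X\otimes D,\qquad
Y\otimes D\stackrel{1\otimes i}{\longrightarrow}Y\otimes X\otimes Y
\stackrel{e\otimes 1}{\longrightarrow}D\otimes Y.$$
Each has the form $S^aX\otimes S^bX\to S^bX\otimes S^aX$, and is given by a
product of two idempotents in the group algebra of ${\mathfrak S}_{a+b}$.

We claim that both are isomorphisms. By Schur--Weyl duality it suffices to
check this when $X$ is a $\Q$-vector space of dimension $\ge a+b$, since the
inverse is then also given by an element of the group algebra. In that case
${\mathfrak{sl}}_2$ acts on $S^{a+b}(X\otimes\Q^2)$. Up to a non-zero scalar,
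our map is the $|a-b|$-th power of the raising or the lowering operator,
between two opposite weight spaces. Such a map is bijective.

Put $Y'=D^{-1}\otimes Y$. Then $e$ and $i$ give an evaluation
$Y'\otimes X\to{\bf 1}$ and a coevaluation ${\bf 1}\to X\otimes Y'$. By the
claim, the two resulting endomorphisms of $X$ and of $Y'$ are invertible. The
evaluation and the coevaluation define maps between $\Hom(Z,X\otimes W)$ and
$\Hom(Y'\otimes Z,W)$, for any $Z$. The two compositions of these maps are
induced by those endomorphisms, so both maps are bijective. Hence
$X\otimes W\to\iHom(Y',W)$ is an isomorphism. It remains to replace $W$ by
$D^{-1}\otimes W$. \qed

\begin{proposition}\label{projection} Let $A$ be an abelian variety and
$X=\uL\otimes\uA$. For any $M\in\DM(k)$ the canonical morphism
$X\otimes\rho M\to\rho(\lambda X\otimes M)$ becomes an isomorphism after
applying $\pi\omega$. \end{proposition}
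{\it Proof.} We may assume that $g=\dim A\ge 1$. Put $D=S^{2g}X$ and
$Y=S^{2g-1}X$. These modules lie in $\cB_{\Lambda}$. By (M3), $\lambda D$ is
invertible and $\lambda Y$ is dualizable. By the second relation in
(\ref{relations}), $\pi\omega D\cong\pi\Lambda\langle g\rangle[g]$ is
invertible too. Thus Lemma \ref{pairing} applies both to $\lambda X$ in
$\DM(k)$ and to $\pi\omega X$ in $\cL$.

Put $P=\lambda D\otimes M$ and $M'=\iHom(\lambda Y,P)$, so that
$M=\iHom(\lambda D,P)$. The multiplication $Y\otimes X\to D$ and Lemma
\ref{rho} give a morphism in $\cS$
$$f:X\otimes\rho M=X\otimes\iHom(D,\rho P)\longrightarrow\iHom(Y,\rho P)
=\rho M'.$$
Its adjoint $f':\lambda X\otimes M\to M'$ is the morphism of Lemma
\ref{pairing} for $\lambda X$ and $P$. So $f'$ is an isomorphism.

By Proposition \ref{compare} (c), Lemma \ref{unit} and (\ref{local}), the
functor $\pi\omega$ commutes with the two inner Homs in the display. Therefore
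$\pi\omega f$ is the morphism of Lemma \ref{pairing} for $\pi\omega X$ and
$\pi\Phi P$, and it is an isomorphism as well. Since $f$ is the composition of
the canonical morphism with $\rho f'$, the proposition follows. \qed

\vspace{4mm}

Call a module {\sl basic} if it has the form
$\uL\langle j\rangle\otimes\uA_1\otimes\dots\otimes\uA_n$, where
$j\in{\mathbb Z}$, $n\ge 0$ and the $A_i$ are abelian varieties. The basic
modules lie in $\cB_{\Lambda}$ and are closed under tensor products. By (M3),
their images under $\lambda$ generate $\DM^{\rm ab}(k)$ as a localizing
subcategory.

\begin{corollary}\label{basic} For any basic module $V$ the unit
$V\to\rho\lambda V$ induces an isomorphism
$\pi\omega V\stackrel{\sim}{\longrightarrow}\pi\Phi(\lambda V)$.
\end{corollary}
{\it Proof.} For $n=0$ this is Lemma \ref{unit}, up to a shift of the weights.
If $X=\uL\otimes\uA$, then the unit of $X\otimes V$ is the composition
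$$X\otimes V\longrightarrow X\otimes\rho\lambda V\longrightarrow
\rho(\lambda X\otimes\lambda V).$$
So the assertion follows from Proposition \ref{projection} by induction on
$n$. \qed

\begin{theorem}\label{main} For every $M\in\DM^{\rm ab}(k)$ and every
$N\in\DM(k)$ the map
$$\Hom_{\DM(k)}(M,N)\longrightarrow\Hom_{D(\cK)}(\Phi M,\Phi N)$$ is
bijective. In particular, $\Phi$ is fully faithful on $\DM^{\rm ab}(k)$.
\end{theorem}
{\it Proof.} The functor $\Phi$ is triangulated and commutes with direct sums
(Lemma \ref{rho}). So the motives $M$ for which the map is bijective for all
$N$ form a localizing subcategory, and we may assume that $M=\lambda V$ with
$V$ basic. Consider the maps
$$\Hom(\lambda V,N)\longrightarrow\Hom(\Phi\lambda V,\Phi N)
\longrightarrow\Hom(\omega V,\Phi N),$$
where the second is induced by the unit. The second map is bijective by
Corollary \ref{basic}, Lemma \ref{unit} and (\ref{local}). The composition is
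bijective by Proposition \ref{compare} (a). Hence the first map is bijective.
\qed

\begin{theorem}\label{presentation} The functor $\pi\Phi$ is a tensor
equivalence from $\DM^{\rm ab}(k)$ to the localizing subcategory of $\cL$
generated by the objects
$$\Lambda\langle j\rangle\otimes A_1(F)_{\Q}\otimes\dots\otimes A_n(F)_{\Q},$$
where $j\in{\mathbb Z}$, $n\ge 0$ and the $A_i$ are abelian $k$-varieties. It
sends $\Q(q)[q]$ to $\Lambda\langle q\rangle$ and $M_1(A)$ to
$\Lambda\otimes A(F)_{\Q}$. \end{theorem}
{\it Proof.} By Theorem \ref{main}, Lemma \ref{unit} and (\ref{local}), the
functor is fully faithful. It commutes with direct sums, so its essential
image is the localizing subcategory generated by the $\pi\Phi(\lambda V)$ for
basic $V$. By Corollary \ref{basic}, these are the objects listed.

The functor $\rho$ is lax monoidal, being right adjoint to a tensor functor.
So there are natural morphisms
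$\pi\Phi M\otimes\pi\Phi M'\to\pi\Phi(M\otimes M')$. For $M=\lambda V$ and
$M'=\lambda V'$ with $V,V'$ basic, they are isomorphisms by Corollary
\ref{basic} applied to $V$, $V'$ and $V\otimes V'$. Both sides commute with
colimits in each variable, so they are isomorphisms on all of
$\DM^{\rm ab}(k)$. The unit object is preserved by Lemma \ref{unit}. \qed

\begin{corollary}\label{chow} For any abelian $k$-variety $A$ of dimension $g$
and any $q,n\ge 0$ one has
$$CH^q(A,n)_{\Q}\cong\bigoplus_{i=0}^{2g}\Hom_{\cL}
\left(\Lambda\otimes S^i(A(F)_{\Q}),\Lambda\langle q\rangle[q-n]\right).$$
\end{corollary}
{\it Proof.} The left hand side is $\Hom(M(A),T^q[q-n])$. Apply (M3) and
Theorem \ref{presentation}. \qed

\vspace{4mm}

{\sc Remarks.} 1. The assumption that $M$ is of abelian type is used twice.
The group law provides the resolution by generic points in Theorem
\ref{groups}, and the invertibility of $S^{2g}M_1(A)$ provides the duality in
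Proposition \ref{projection}. We have no substitute for either in the case of
a general smooth projective surface.

2. For abelian varieties $A$ and $B$, we do not know whether the analogue of
Theorem \ref{main} holds for the effective motive $M_1(A)\otimes M_1(B)$ with
$\Sm$ in place of $\cK$. In particular, we make no claim on the conjecture in
\cite[\S3]{jr} about ${\rm Ext}$-groups between homotopy invariant
representations.

\end{document}
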